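# Étale correspondences and groupoid homology: a short proof by localising on the orbit space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that an étale correspondence between ample groupoids induces maps in groupoid homology, and that these maps can be computed from arbitrary acyclic resolutions. The substance of his proof lies in a flatness theorem and a tensor product formula. We deduce both from one elementary local isomorphism. The resulting proof uses no sheaves, stalks, presentations by generators and relations, or changes of chart. The groupoids need not be Hausdorff or σ-compact.

## 1. Introduction

### Previous results

Crainic and Moerdijk [CM] introduced the homology of étale groupoids and proved its Morita invariance. Matui [Ma] developed the ample case. Its description as a derived functor is due to Bönicke, Dell'Aiera, Gabe and Willett [BDGW] and, in full generality, to Li [Li].

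Miller [Mi, Theorems A and B] proved that an étale correspondence $\Omega\colon G\to H$ and a module map $M\to \operatorname{Ind}_\Omega N=\mathbb Z[\Omega]\otimes_HN$ induce a map $\mathrm H_*(G;M)\to \mathrm H_*(H;N)$. In particular, a proper correspondence induces a map $\mathrm H_*(G)\to \mathrm H_*(H)$. Apart from formal arguments, his proof consists of two propositions.

* **Exactness of $\operatorname{Ind}_\Omega$** [Mi, Proposition 2.8]. The proof passes from modules to sheaves by Steinberg's equivalence [St], puts tensors in a normal form using transition bisections between slices, and evaluates on stalks. A further induction handles non-Hausdorff orbit spaces. Correspondences need only the base case, but that case already uses all three tools.
* **The formula $\mathbb Z[\Omega]\otimes_H\mathbb Z[X]\cong\mathbb Z[\Omega\times_HX]$** [Mi, Proposition 2.9]. The proof constructs an inverse from Li's presentation of these groups [Li, Lemma 2.2]. It then checks that the inverse is independent of the chosen slices and respects the relations.

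I know of no other proof of the full theorem, but parts have been treated elsewhere. For Hausdorff groupoids, the case $X=H^0$ of the formula is [BDGW, Lemma 2.5], also proved by constructing an inverse. Meyer, Rodatz and Yusof [MRY] prove the formula again, working with presentations from ample bases. For *proper* $\Omega$ they also show that $e\mathbb Z[\Omega]$ is finitely generated projective for every idempotent $e\in\mathbb Z[G]$, which implies exactness in that case. Miller and Steinberg [MS] use Miller's theorem to obtain explicit chain maps for suitably decomposed correspondences.

### What is new

The theorem is Miller's. The contribution here is Section 3, which replaces both of the arguments above. The group $\operatorname{Ind}_\Omega N$ is a module over the commutative ring $C_c(\Omega/H,\mathbb Z)$, and for each slice $U\subseteq\Omega$ we have
$$1_{q(U)}\cdot\operatorname{Ind}_\Omega N\;\cong\;1_{\sigma(U)}\cdot N,$$
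where $q$ is the orbit map and $\sigma$ the right anchor. So, locally on $\Omega/H$, the functor $\operatorname{Ind}_\Omega$ is multiplication by an idempotent, and the tensor product formula is induced by a homeomorphism. All maps are defined globally and tested on one slice at a time. We never have to compare two slices.

The ingredients are classical: local triviality of principal bundles, and the practice from commutative algebra of checking exactness locally. The formal argument in Section 4 follows Miller and is given in full. Beyond the definitions, the proof uses only elementary topology, the comparison theorem for resolutions and the long exact sequence of derived functors.

## 2. Definitions and statement

### Functions and convolution

Call a space $X$ *ample* if its compact open Hausdorff subsets form a basis. Let $\mathbb Z[X]$ be the group of functions spanned by the indicators of these subsets. For Hausdorff $X$ this is $C_c(X,\mathbb Z)$. We use two immediate facts.

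**(F1)** If $C\subseteq X$ is clopen, multiplication by $1_C$ projects $\mathbb Z[X]$ onto $\mathbb Z[C]$.

**(F2)** A compact open Hausdorff set can be partitioned into finitely many compact open sets, each inside a member of a given open cover. (Cover it by finitely many such subsets and take successive differences.)

By (F2), summation over the fibres of a local homeomorphism $\pi\colon X\to T$ of ample spaces defines a map $\pi_*\colon\mathbb Z[X]\to\mathbb Z[T]$.

Suppose that $X,X',T$ are ample, $B$ is Hausdorff, and a "product" $X\times_BX'\to T$, $(x,x')\mapsto xx'$, is a local homeomorphism. For $\xi\in\mathbb Z[X]$ and $\eta\in\mathbb Z[X']$ put
$$(\xi*\eta)(t)=\sum_{xx'=t}\xi(x)\eta(x').$$
This lies in $\mathbb Z[T]$, because a fibre product over $B$ of compact open Hausdorff sets is compact open Hausdorff.

**(F3)** If $(xy)z$ and $x(yz)$ are defined for the same triples and agree, then $(\xi*\eta)*\zeta=\xi*(\eta*\zeta)$. Indeed, both sides sum $\xi(x)\eta(y)\zeta(z)$ over the triples with a given product.

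An *ample groupoid* $G$ is an étale groupoid whose unit space $G^0$ is ample and Hausdorff. The action map of a $G$-space is a local homeomorphism, since the substitution $(g,x)\mapsto(g,gx)$ turns it into a pullback of the range map $r$. In particular, orbit maps are open.

Convolution makes $\mathbb Z[G]$ a ring with local units, and makes $\mathbb Z[X]$ a module for every ample $G$-space $X$. Modules over a ring $R$ are assumed nondegenerate, meaning $RM=M$. A *$G$-module* is a $\mathbb Z[G]$-module, and $\otimes_G$ means $\otimes_{\mathbb Z[G]}$.

### Homology

Put $M_G=\mathbb Z[G^0]\otimes_GM$. The modules $\mathbb Z[G]e$, for idempotents $e$, are projective generators, because $\operatorname{Hom}(\mathbb Z[G]e,M)=eM$. As in [Mi], define
$$\mathrm H_*(G;M)=\mathrm H_*(E_G),\qquad \mathrm H_*(G)=\mathrm H_*(G;\mathbb Z[G^0]),$$
where $E\to M$ is a projective resolution.

The *comparison theorem* [We, Theorem 2.2.6] says that a map $M\to M'$ lifts to a chain map from $E$ to any resolution of $M'$, uniquely up to homotopy. Lifting the identity gives, for every resolution $P\to M$, a canonical map
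$$c_P\colon \mathrm H_*(G;M)\to \mathrm H_*(P_G).$$

If the terms of $P$ are *acyclic*, meaning $\mathrm H_i(G;P_n)=0$ for $i>0$, then $c_P$ is the usual isomorphism by which $P$ computes homology. To recall why, the cone of $E\to P$ is an exact complex of acyclic modules in nonnegative degrees. By induction and the long exact sequence, its modules of cycles are acyclic. It therefore stays exact under $(-)_G$.

### Correspondences

An *étale correspondence* $\Omega\colon G\to H$ [AKM] is a space with commuting left $G$- and right $H$-actions, with anchors $\rho\colon\Omega\to G^0$ and $\sigma\colon\Omega\to H^0$, such that $\sigma$ is a local homeomorphism and the $H$-action is free and proper. The last condition means that
$$\Omega\times_{H^0}H\to\Omega\times\Omega,\qquad(\omega,h)\mapsto(\omega,\omega h)\tag{1}$$
is a closed embedding.

Let $q\colon\Omega\to Y=\Omega/H$ be the orbit map. It is open and the orbit relation is closed, so $Y$ is Hausdorff. Since $H^0$ is open in $H$, the embedding (1) shows that the diagonal is open in the orbit relation. Thus $q$ is locally injective, and hence a local homeomorphism. Both $\Omega$ and $Y$ are ample.

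The correspondence is *proper* if the map $\bar\rho\colon Y\to G^0$ induced by $\rho$ is proper. Its composite with $\Lambda\colon H\to K$ is the correspondence $\Lambda\circ\Omega=\Omega\times_H\Lambda$.

Two maps enter the statement. First, convolution for the product $(\rho(\omega),\omega)\mapsto\sigma(\omega)$ gives
$$\mathbb Z[G^0]\otimes_G\mathbb Z[\Omega]\to\mathbb Z[H^0],\qquad \eta\otimes\xi\mapsto\sigma_*\big((\eta\circ\rho)\,\xi\big).$$
This is balanced and right $H$-linear by (F3), since $\sigma(g\omega)=\sigma(\omega)$ and $\sigma(\omega h)=s(h)$. Tensoring with an $H$-module $N$ gives a natural map
$$\delta^\Omega\colon(\operatorname{Ind}_\Omega N)_G\to N_H,\qquad\text{where }\operatorname{Ind}_\Omega N=\mathbb Z[\Omega]\otimes_HN.$$
This is the map $\delta_\Omega\otimes\mathrm{id}$ of [Mi].

Second, for an ample left $H$-space $X$, put
$$\kappa\colon\operatorname{Ind}_\Omega\mathbb Z[X]\to\mathbb Z[\Omega\times_HX],\qquad
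\kappa(\xi\otimes\eta)[\omega,x]=\sum_{r(h)=\sigma(\omega)}\xi(\omega h)\,\eta(h^{-1}x).\tag{2}$$
Proposition 4 shows that $\kappa$ is a well-defined isomorphism. For $X=H^0$ its target is $\mathbb Z[Y]$.

**Theorem 1.** *Let $\Omega\colon G\to H$ be an étale correspondence of ample groupoids.*

**(a)** *Let $M$ be a $G$-module, $N$ an $H$-module and $f\colon M\to\operatorname{Ind}_\Omega N$ a $G$-module map. There is a unique graded homomorphism $\mathrm H_*(\Omega,f)\colon \mathrm H_*(G;M)\to \mathrm H_*(H;N)$ such that*
$$c_Q\circ \mathrm H_*(\Omega,f)=\mathrm H_*(\delta^\Omega\circ\tilde f_G)\circ c_P\tag{3}$$
*for all resolutions $P\to M$ and $Q\to N$ and all chain maps $\tilde f\colon P\to\operatorname{Ind}_\Omega Q$ over $f$. In particular, if $P$ and $Q$ have acyclic terms, then $\delta^\Omega\circ\tilde f_G$ induces $\mathrm H_*(\Omega,f)$.*

**(b)** *If $\Omega$ is proper, then $f_\Omega(\eta)=\kappa^{-1}(\eta\circ\bar\rho)$ defines a $G$-module map $\mathbb Z[G^0]\to\operatorname{Ind}_\Omega\mathbb Z[H^0]$. Thus $\Omega$ induces a map*
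$$\mathrm H_*(\Omega)=\mathrm H_*(\Omega,f_\Omega)\colon \mathrm H_*(G)\to \mathrm H_*(H),$$
*characterised by (3).*

**(c)** *For a second correspondence $\Lambda\colon H\to K$ and an $H$-module map $f'\colon N\to\operatorname{Ind}_\Lambda L$,*
$$\mathrm H_*(\Lambda,f')\circ \mathrm H_*(\Omega,f)=\mathrm H_*\big(\Lambda\circ\Omega,\ (\kappa\otimes\mathrm{id})\circ\operatorname{Ind}_\Omega(f')\circ f\big).$$
*If both correspondences are proper, then $\mathrm H_*(\Lambda)\circ \mathrm H_*(\Omega)=\mathrm H_*(\Lambda\circ\Omega)$.*

This contains Miller's Theorems A and B in their detailed forms [Mi, Corollary 3.6 and Theorem 3.5], together with his composition law [Mi, Proposition 3.7].

## 3. Localising on the orbit space

A *slice* is a compact open set $U\subseteq\Omega$ on which $\sigma$ and $q$ are injective. Slices form a basis, since both maps are local homeomorphisms. Let $D=\mathbb Z[Y]$ with pointwise multiplication. Each slice gives two idempotents,
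$$p_U=1_{q(U)}\in D,\qquad e_U=1_{\sigma(U)}\in\mathbb Z[H].$$

Since $Y$ is Hausdorff, its compact open sets are clopen. By (F1), any continuous map from an ample space $T$ to $Y$ therefore makes $\mathbb Z[T]$ a $D$-module, by pullback and pointwise multiplication. This module is nondegenerate because compact sets have compact images.

On $\mathbb Z[\Omega]$ the action of $D$ commutes with that of $H$. So $\operatorname{Ind}_\Omega$ is also a functor to $D$-modules. The $D$-action need not commute with the $G$-action, but exactness concerns only the underlying abelian groups.

**Lemma 2.** *A complex $A$ of $D$-modules is exact if $p_UA$ is exact for every slice $U$.*

*Proof.* Let $a$ be a cycle. Choose a compact open $C\subseteq Y$ with $1_Ca=a$. By (F2), $C$ is a finite disjoint union of images $q(U_i)$ of slices. Then $a=\sum_ip_{U_i}a$. Each summand is a cycle of $p_{U_i}A$, hence a boundary. ∎

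**Lemma 3.** *For every slice $U$ and $H$-module $N$, the map*
$$e_UN\to p_U\operatorname{Ind}_\Omega N,\qquad n\mapsto1_U\otimes n,$$
*is an isomorphism, natural in $N$.*

*Proof.* Let $u\colon\sigma(U)\to U$ be the inverse of $\sigma|_U$. Consider the continuous right $H$-equivariant map
$$r^{-1}(\sigma(U))\to q^{-1}(q(U))=UH,\qquad h\mapsto u(r(h))\,h.\tag{4}$$
It is bijective, because the action is free and $U$ meets each orbit in $UH$ exactly once. Its composite with the local homeomorphism $\sigma$ is the local homeomorphism $s$, so it is a homeomorphism.

By (F1), it induces an isomorphism of right $H$-modules $e_U\mathbb Z[H]\cong p_U\mathbb Z[\Omega]$, which sends $e_U$ to $1_U$. Tensor products preserve direct summands, so
$$e_UN\cong e_U\mathbb Z[H]\otimes_HN\cong (p_U\mathbb Z[\Omega])\otimes_HN=p_U\operatorname{Ind}_\Omega N.$$
Here the first map is $n\mapsto e_U\otimes n$, with inverse given by the module action. ∎

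**Proposition 4.** *The functor $\operatorname{Ind}_\Omega$ is exact. For every ample left $H$-space $X$, the map $\kappa$ is an isomorphism of $G$-modules. It also respects any commuting right action on $X$.*

*Proof.* The functor $N\mapsto e_UN$ is exact because $e_U$ is idempotent. By Lemmas 3 and 2, $\operatorname{Ind}_\Omega$ is exact.

Put $T=\Omega\times_HX$, which maps to $Y$ by $[\omega,x]\mapsto q(\omega)$. Let $T_U\subseteq T$ and $X_U\subseteq X$ be the clopen parts lying over $q(U)$ and $\sigma(U)$ respectively. The orbit map $\Omega\times_{H^0}X\to T$ is open. For the same reason as in (4), it maps the open set $U\times_{H^0}X\cong X_U$ bijectively onto $T_U$. We obtain a homeomorphism $j\colon X_U\to T_U$.

In particular, $T$ is ample and $(\omega,x)\mapsto[\omega,x]$ is a local homeomorphism, so the outer actions descend continuously to $T$. Formula (2) is convolution for this product. By (F3), it is balanced and respects the outer actions. It is also $D$-linear, since $q(\omega h)=q(\omega)$.

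For $\eta\in e_U\mathbb Z[X]=\mathbb Z[X_U]$, formula (2) reads
$$\kappa(1_U\otimes\eta)=j_*\eta .$$
Since $j_*$ is an isomorphism onto $\mathbb Z[T_U]=p_U\mathbb Z[T]$, Lemma 3 shows that $\kappa$ maps $p_U\operatorname{Ind}_\Omega\mathbb Z[X]$ isomorphically onto $p_U\mathbb Z[T]$. Now apply Lemma 2 to the complex $0\to\operatorname{Ind}_\Omega\mathbb Z[X]\xrightarrow{\kappa}\mathbb Z[T]\to0$. ∎

## 4. Proof of Theorem 1

**(a)** Let $E\to M$ and $F\to N$ be the projective resolutions defining homology. By Proposition 4, $\operatorname{Ind}_\Omega$ takes resolutions to resolutions. So $f$ lifts to a chain map $\varphi\colon E\to\operatorname{Ind}_\Omega F$. Taking $P=E$ and $Q=F$ in (3) forces the definition
$$\mathrm H_*(\Omega,f)=\mathrm H_*(\delta^\Omega\circ\varphi_G).$$

Given $P$, $Q$ and $\tilde f$, choose lifts $\alpha\colon E\to P$ and $\beta\colon F\to Q$ of the identities. Both $(\operatorname{Ind}_\Omega\beta)\varphi$ and $\tilde f\alpha$ lift $f$ from $E$ to the resolution $\operatorname{Ind}_\Omega Q$, so they are homotopic. By naturality of $\delta^\Omega$,
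$$\beta_H\,\delta^\Omega\varphi_G=\delta^\Omega(\operatorname{Ind}_\Omega\beta)_G\,\varphi_G\simeq\delta^\Omega\tilde f_G\,\alpha_G.$$
Passing to homology gives (3).

**(b)** Properness gives $\eta\circ\bar\rho\in C_c(Y,\mathbb Z)=\mathbb Z[Y]$. For $a\in\mathbb Z[G]$, both $a*(\eta\circ\bar\rho)$ and $(a*\eta)\circ\bar\rho$ have the value $\sum_{r(g)=\bar\rho(y)}a(g)\eta(s(g))$ at $y$. So pullback along $\bar\rho$ is $G$-linear. By Proposition 4 with $X=H^0$, so is $f_\Omega$.

**(c)** Both bracketings of a triple $(\rho(\omega),\omega,\lambda)$ have product $\sigma(\lambda)$. Hence (F3) gives
$$\delta^{\Lambda\circ\Omega}\circ(\kappa\otimes\mathrm{id})_G=\delta^\Lambda\circ\delta^\Omega.$$
Let $F'\to L$ be a projective resolution and let $\psi\colon F\to\operatorname{Ind}_\Lambda F'$ lift $f'$. Then $(\kappa\otimes\mathrm{id})(\operatorname{Ind}_\Omega\psi)\varphi$ lifts the composite coefficient map, and
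$$\delta^{\Lambda\circ\Omega}\big((\kappa\otimes\mathrm{id})(\operatorname{Ind}_\Omega\psi)\varphi\big)_G
=\delta^\Lambda\delta^\Omega(\operatorname{Ind}_\Omega\psi)_G\,\varphi_G
=(\delta^\Lambda\psi_H)(\delta^\Omega\varphi_G).$$
This proves the first formula.

For proper correspondences, it remains to check that the composite of the coefficient maps $f_\Omega$ and $f_\Lambda$ is $f_{\Lambda\circ\Omega}$. Put
$$W=\Omega\times_H(\Lambda/K)=(\Omega\times_H\Lambda)/K,$$
with projection $\pi\colon W\to Y$. By (F3), the two ways of applying $\kappa$ twice give the same identification of $\mathbb Z[\Omega]\otimes_H\mathbb Z[\Lambda]\otimes_K\mathbb Z[K^0]$ with $\mathbb Z[W]$. For $\eta\in\mathbb Z[H^0]$, formula (2) gives
$$\kappa\big(\xi\otimes(\eta\circ\bar\rho_\Lambda)\big)=\kappa(\xi\otimes\eta)\circ\pi.$$
Thus $\operatorname{Ind}_\Omega(f_\Lambda)$ is identified with pullback along $\pi$. The composite coefficient map is therefore pullback along $\bar\rho_\Omega\circ\pi=\bar\rho_{\Lambda\circ\Omega}$, as required. ∎

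## Appendix. Non-Hausdorff orbit spaces

This appendix is not used in the proof of Theorem 1. Miller states his flatness result for *basic* actions, where (1) is an embedding that need not be closed. That extra generality also needs no sheaves.

**Proposition 5.** *If the right action on $\Omega$ is only assumed basic and étale, then $\operatorname{Ind}_\Omega$ is still exact. Hence Theorem 1(a) still holds.*

*Proof.* Slices still form a basis, and (4) is still a homeomorphism onto the open set $UH$. So $\mathbb Z[UH]\cong e_U\mathbb Z[H]$. We work over the unitalisation of $\mathbb Z[H]$, which does not change tensor products. Over this ring $e_U\mathbb Z[H]$ is projective, and flat modules are closed under direct limits and extensions.

The module $\mathbb Z[\Omega]$ is the directed union of the modules $\mathbb Z[O]$, where $O$ is a finite union of sets of the form $UH$. By (F2), $\mathbb Z[O\cup UH]=\mathbb Z[O]+\mathbb Z[UH]$. By induction on the number of sets, it therefore suffices to show that $\mathbb Z[UH]/(\mathbb Z[O]\cap\mathbb Z[UH])$ is flat. We claim that
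$$\mathbb Z[O]\cap\mathbb Z[UH]=\bigcup_V\mathbb Z[VH],$$
where $V$ runs over the compact open subsets of $U\cap O$. Given the claim, the quotient is the direct limit of the flat modules $\mathbb Z[UH]/\mathbb Z[VH]\cong\mathbb Z[(U\setminus V)H]$, and we are done.

The inclusion $\supseteq$ is clear. Let $\xi$ belong to the left side. Using (4), regard it as $\sum_ja_j1_{B_j}\in e_U\mathbb Z[H]$, with finitely many compact open bisections $B_j$. It vanishes on $r^{-1}(x)$ for every $x$ in the compact set $\sigma(U\setminus O)$.

For such an $x$, choose a compact open neighbourhood $A\subseteq H^0$ that misses $r(B_j)$ whenever $x\notin r(B_j)$, and lies in $r(B_j\cap B_k)$ whenever $x\in r(B_j\cap B_k)$. Each $AB_j$ is then empty or depends only on the arrow $h\in B_j$ with range $x$. The coefficients belonging to a given $h$ sum to $\xi(h)=0$, so $1_A*\xi=0$.

Cover $\sigma(U\setminus O)$ by finitely many such sets $A_i$. Then $V=U\setminus\sigma^{-1}(\bigcup_iA_i)$ is a compact open subset of $U\cap O$, and $\xi\in\mathbb Z[VH]$. ∎
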